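\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{problem}[lem]{Problem}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}

\begin{document}

\title{On weighted $t$-intersecting and cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}\quad Katona asked for the essential extreme points of the convex hull of the profile vectors of $t$-intersecting families in $2^{[n]}$, where $t\geq 2$. We determine them for $n<3t$: they come from the Katona family and from explicit truncations of the Frankl families. For arbitrary $n$, the same families maximize every non-negative weighting of the levels that vanishes between $(n+t)/2$ and $n-t$, and every weighting supported on two levels. The last statement follows from a second result. Let $q\leq t$, $l-q\geq k-t$, $n>k+l-q$ and $c>0$. We find the maximum of $c|\A|+|\B|$ when $\A\subseteq\binom{[n]}{k}$ is $t$-intersecting and $\B\subseteq\binom{[n]}{l}$ is cross-$q$-intersecting with $\A$.

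\vskip 0.3cm
\noindent{\bf Keywords:} finite set; $t$-intersecting; cross-intersecting; profile polytope}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$. For a family $\F\subseteq 2^{[n]}$, put $\F^{(k)}=\F\cap\binom{[n]}{k}$. Two families $\A,\B$ are {\it cross-$q$-intersecting} if $|A\cap B|\geq q$ whenever $A\in\A$ and $B\in\B$. A family is {\it $t$-intersecting} if it is cross-$t$-intersecting with itself, and {\it intersecting} if this holds with $t=1$. The basic examples are the {\it Frankl families}
$$\F_r=\{A\subseteq[n]:|A\cap[t+2r]|\geq t+r\},\qquad 0\leq r\leq (n-t)/2.$$
The last of them, $\F_{\lfloor (n-t)/2\rfloor}$, is the {\it Katona family}. They are extremal in two classical theorems.

\begin{thm} (Katona, \cite{K1}) Every $t$-intersecting family $\F\subseteq 2^{[n]}$ satisfies $|\F|\leq|\F_{\lfloor (n-t)/2\rfloor}|$.
\end{thm}

\begin{thm}\label{AK} (Ahlswede and Khachatrian, \cite{AK1}) If $n>2k-t$ and $k\geq t$, then every $t$-intersecting family $\F\subseteq\binom{[n]}{k}$ satisfies $|\F|\leq\max_{0\leq r\leq k-t}|\F_r^{(k)}|$.
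\end{thm}

A short proof of Theorem \ref{AK} was found recently by Kupavskii and Shubin \cite{KS}. Both theorems maximize a sum
$$w(\F)=\sum_{k=0}^n w_k|\F^{(k)}|$$
with non-negative weights $w_k$. Other special weights were treated by Bey and Engel \cite{BE}, Filmus \cite{Fi}, and Gu and Wu \cite{GW}.

To treat all weights at once, one needs the convex hull of the {\it profiles} $(|\F^{(0)}|,\dots,|\F^{(n)}|)$ of all $t$-intersecting families. An extreme point of this polytope is {\it essential} if no other extreme point is at least as large in every coordinate. For $t=1$ the essential extreme points were found by P.L. Erd\H{o}s, Frankl and Katona \cite{EFK}. Katona \cite[Open problem 1]{K2} asked for them when $t>1$.

From now on $n\geq t\geq 2$. For $r\geq0$ and $t+r\leq i\leq (n+t-1)/2$, the family
$$\F_{r,i}=\{A\in\F_r:|A|\geq i\}\cup\{A\subseteq[n]:|A|\geq n+t-i\}$$
is $t$-intersecting. Let $\mathcal L(n,t)$ consist of the Katona family and those $\F_{r,i}$ for which
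\begin{equation}\label{list}
n>(i-t+1)\left(2+\frac{t-1}{r+1}\right).
\end{equation}
Our first result is the following.

\begin{thm}\label{main1} Let $w_0,\dots,w_n\geq0$, and suppose that $w_l=0$ whenever $(n+t)/2\leq l\leq n-t$. Then the maximum of $w(\F)$ over all $t$-intersecting families $\F\subseteq 2^{[n]}$ is attained by a member of $\mathcal L(n,t)$.
\end{thm}

When $n<3t$ the hypothesis places no restriction on the weights, and we obtain the answer to Katona's problem in this range.

\begin{cor}\label{poly} If $n<3t$, then the essential extreme points for $t$-intersecting families in $2^{[n]}$ are exactly the profiles of the members of $\mathcal L(n,t)$.
\end{cor}

Any two sets of size at least $(n+t)/2$ share $t$ elements, so these levels are restricted only by cross-intersection with the smaller sets. This links Katona's problem to weighted inequalities such as the next one.

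\begin{thm}\label{SFQ} (Shi, Frankl and Qian, \cite{SFQ}) Let $n\geq k+l$, $k\geq s\geq1$ and $c>0$. If $\A\subseteq\binom{[n]}{k}$ and $\B\subseteq\binom{[n]}{l}$ are cross-$1$-intersecting and $\binom{n-s}{k-s}\leq|\A|\leq\binom{n-1}{k-1}$, then
$$c|\A|+|\B|\leq\max_{i\in\{1,s\}}\left\{c\binom{n-i}{k-i}+\binom nl-\binom{n-i}{l}\right\}.$$
\end{thm}

The unweighted sum for a cross-$1$-intersecting pair in which one family is $t$-intersecting was studied by Frankl \cite{F2} and by Jia, Xiang, Xiao and Zhang \cite{J}. Our second result allows an arbitrary weight and two intersection parameters. Its condition on $n$ excludes only the case in which every $k$-set and every $l$-set share $q$ elements.

\begin{thm}\label{main2} Let $1\leq q\leq t\leq k$, $l-q\geq k-t$, $n>k+l-q$ and $c>0$. Suppose that $\A\subseteq\binom{[n]}{k}$ is $t$-intersecting and that $\B\subseteq\binom{[n]}{l}$ is cross-$q$-intersecting with $\A$. Then
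$$c|\A|+|\B|\leq\max\left\{\binom nl,\ \max_{0\leq r\leq k-t}\left(c|\F_r^{(k)}|+|\B_r|\right)\right\},$$
where $\B_r=\{B\in\binom{[n]}{l}:|B\cap[t+2r]|\geq q+r\}$. The bound is attained by $(\emptyset,\binom{[n]}{l})$ or by one of the pairs $(\F_r^{(k)},\B_r)$.
\end{thm}

Both proofs use Frankl's encoding of sets by lattice paths \cite{F1}. We first reduce to families in which the membership of a set depends only on its size and on which Frankl families contain it. We then remove the dependence on $\F_0,\F_1,\dots$ in turn. The first step may be viewed as a randomized relative of the pushing-pulling method of Ahlswede and Khachatrian \cite{AK2}. The averaging over one coordinate in Section 3 is also taken from their work \cite{AK1,AK2}. We do not settle Katona's problem for $n\geq 3t$.

\section{Proof of Theorem \ref{main1} and Corollary \ref{poly}}

Put $a=t-1$ and $N=n+a$. A {\it path} is a map $\gamma:[0,n]\to\mathbb Z$ with steps $\pm1$ and $\gamma(0)\equiv a\pmod 2$. Let $\Omega(x,y)$ be the set of paths with $\gamma(0)=x$ and $\gamma(n)=y$; heights are always understood to have the appropriate parity. Under the pointwise order the paths form a distributive lattice. For $A\subseteq[n]$ let $S_A(i)=2|A\cap[i]|-i$ and $\gamma_A=S_A-a$. Then
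$$A\in\F_r\iff\gamma_A(t+2r)>0.$$
A set of paths is {\it admissible} if it is an up-set and contains no pair $\gamma,-\gamma$.

We need standard facts about shifting, see \cite{F1}. Simultaneous shifting preserves profiles, inclusions between families, closure under supersets and the cross-$q$-intersecting property. If $\A,\B$ are shifted and cross-$q$-intersecting, then
\begin{equation}\label{walk}
\max_i\,(S_A(i)+S_B(i))\geq 2q\qquad\text{for all }A\in\A,\ B\in\B.
\end{equation}
Consequently, if $\F$ is shifted and $t$-intersecting, then the up-set generated by $\{\gamma_A:A\in\F\}$ is admissible.

The following is a form of Holley's inequality \cite{H}.

\begin{lem}\label{holley} Let $L,L'$ be non-empty finite subsets of a distributive lattice with $L\wedge L'\subseteq L$ and $L\vee L'\subseteq L'$. Then $|\U\cap L|/|L|\leq|\U\cap L'|/|L'|$ for every up-set $\U$.
\end{lem}
\begin{proof} Apply Daykin's inequality $|X||Y|\leq|X\wedge Y||X\vee Y|$ \cite{D} to $X=\U\cap L$ and $Y=L'$.
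\end{proof}

Let $T_z=\{\tau\in[z,n]:\tau\equiv t\pmod 2\}$. At these times all paths have odd height. The {\it pattern} of $\gamma$ on $T_z$ is
$$P_z(\gamma)=\{\tau\in T_z:\gamma(\tau)>0\}.$$
For $\G\subseteq 2^{T_z}$, let $\nu(\G;x,y)$ be the number of $\gamma\in\Omega(x,y)$ with $P_z(\gamma)\in\G$. Let $\nu_r(x,y)$ be the number of $\gamma\in\Omega(x,y)$ with $\gamma(t+2r)>0$. If $\G$ is an up-set all of whose members contain $t+2r$, then Lemma \ref{holley} shows that
\begin{equation}\label{ratio}
\frac{\nu(\G;x,y)}{\nu_r(x,y)}\leq\frac{\nu(\G;x',y')}{\nu_r(x',y')}\qquad(x\leq x',\ y\leq y')
\end{equation}
whenever the denominators are non-zero.

A {\it chain on $T_z$} is a sequence $(\G_y)$ of intersecting up-sets in $2^{T_z}$, possibly empty, which is indexed by the end heights $y$ and increases with $y$.

\begin{lem}\label{resample} Let $\U$ be admissible, and suppose that membership in $\U$ depends only on the restriction of a path to $[z,n]$. There is a random chain $(\G_y)$ on $T_{\max\{z,t\}}$ such that, for all $y\leq0$, $x'\geq-a$ and $y'\geq y$,
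$$\mathbb E\,\nu(\G_y;-a,y)=|\U\cap\Omega(-a,y)|,\qquad \mathbb E\,\nu(\G_y;x',y')\leq|\U\cap\Omega(x',y')|.$$
\end{lem}
\begin{proof} Call two paths equivalent if they have the same end points and the same pattern on $T_z$. We sample from all equivalence classes simultaneously. Let $U_z,\dots,U_{n-1}$ be independent and uniform on $(-1,1)$. For each path $\gamma$, define $\eta_\gamma$ on $[z,n]$ backwards, starting from $\eta_\gamma(n)=\gamma(n)$.

Suppose that $\eta_\gamma(i+1)=h$. Consider the paths on $[0,i+1]$ from $\gamma(0)$ to $h$ whose signs on $T_z\cap[0,i]$ agree with those of $\gamma$. Let $\theta=\theta_i(\gamma,h)$ be the proportion of them that have height $h+1$ at time $i$. Put
$$\eta_\gamma(i)=\begin{cases}h+1,&\text{if }\operatorname{sgn}(h)U_i<2\theta-1,\\ h-1,&\text{otherwise.}\end{cases}$$
If $h=0$, then $i\in T_z$ and $\theta\in\{0,1\}$. Thus the first option always has probability $\theta$. Hence $\eta_\gamma$ depends only on the class of $\gamma$, and it is distributed as the restriction of a uniform member of that class.

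Since $\theta_i(-\gamma,-h)=1-\theta_i(\gamma,h)$, almost surely $\eta_{-\gamma}=-\eta_\gamma$ for all $\gamma$. Moreover, $\gamma\leq\gamma'$ implies $\eta_\gamma\leq\eta_{\gamma'}$, by backward induction. Indeed, if the heights at time $i+1$ differ, then they differ by at least $2$. If both equal $h$, then $\theta_i(\gamma,h)\leq\theta_i(\gamma',h)$ by Lemma \ref{holley}.

Therefore $\V=\{\gamma:\eta_\gamma\in\U\}$ is admissible and is a union of classes, and $\mathbb E|\V\cap\Omega(x,y)|=|\U\cap\Omega(x,y)|$ for all $x,y$. It also has the following property.

\smallskip
$(*)$ {\it If $\gamma\in\V$, $\gamma'(0)\geq\gamma(0)$, $\gamma'(n)\geq\gamma(n)$ and $P_z(\gamma')\supseteq P_z(\gamma)$, then $\gamma'\in\V$.}
\smallskip

\noindent This holds because $\gamma\vee\gamma'$ lies in $\V$ and is equivalent to $\gamma'$.

Let $\G_y$ be the up-set generated by the patterns $P_z(\gamma)$ of those $\gamma\in\V$ with $\gamma(0)=-a$ and $\gamma(n)\leq\min\{y,0\}$. These patterns lie in $T_{\max\{z,t\}}$, since such a path is not positive before time $t$. If two such paths $\gamma,\gamma'$ had disjoint patterns, then $(*)$ would give $-\gamma'\in\V$, which is impossible. So $(\G_y)$ is a chain. Both assertions now follow from $(*)$.
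\end{proof}

\begin{lem}\label{helly} Let $\G\subseteq 2^{T_z}$ be non-empty and intersecting, where $z\geq t$. There is $t+2r\in T_z$ such that $\nu(\G;-a,y)\leq\nu_r(-a,y)$ for all $y\leq0$.
\end{lem}
\begin{proof} Let $m=t+2r=\max_{P\in\G}\min P$. Then $\min P\leq m\leq\max P$ for all $P\in\G$. So every path counted on either side has a zero before $m$ and a zero after $m$. Pair the paths having such zeros by reflecting the part between the first and the last zero. The two paths of a pair have disjoint patterns, so at most one of them is counted on the left. Exactly one of them is counted on the right.
\end{proof}

We next describe how to remove the first time from a chain. Let $s=t+2r$ and $z=s+1<n$, and put
$$\rho(x)=\frac12+\frac{x}{2z},\qquad p(y)=\frac12+\frac{y}{2(n-z)}.$$
Let $Z(x,y)$ be the number of $\gamma\in\Omega(x,y)$ with $\gamma(z)=0$. Among these paths, a proportion $\rho(x)$ are positive at time $z-1$, and a proportion $p(y)$ are positive at time $z+1$. Any other path has the same sign at these two times. Hence
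\begin{equation}\label{step}
\nu_r(x,y)-\nu_{r+1}(x,y)=Z(x,y)\,(\rho(x)-p(y)).
\end{equation}

Let $(\G_y)$ be a chain on $T_s$ such that no $\G_y$ contains $\{s\}$. Put
$$\G_y^+=\{P\subseteq T_z:P\cup\{s\}\in\G_y\},\qquad \G_y^-=\{P\subseteq T_z:P\in\G_y\}.$$
Then $\G_y^-\subseteq\G_y^+$ and $\emptyset\notin\G_y^+$. For all $y,y'$, every member of $\G_y^-$ meets every member of $\G_{y'}^+$.

A {\it tail} is a path $\delta$ on $[z,n]$ with $\delta(z)=0$; we write $P(\delta)$ for its pattern. A tail ending at $y$ is {\it accepted} if $P(\delta)\in\G_y^-$, and {\it undecided} if $P(\delta)\in\G_y^+\setminus\G_y^-$. A {\it selection} is an admissible set of tails that consists of all accepted tails and some undecided ones. Every admissible set $\E$ of tails {\it induces} a selection, namely the accepted tails together with the undecided tails in $\E$.

Given a selection $\C$, let $\U(\C)$ consist of the paths $\gamma$ that satisfy one of the following, where $y=\gamma(n)$:
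\begin{itemize}
\item $\gamma(z)>0$ and $P_z(\gamma)\in\G_y^+$;
\item $\gamma(z)<0$ and $P_z(\gamma)\in\G_y^-$;
\item $\gamma(z)=0$ and the restriction of $\gamma$ to $[z,n]$ lies in $\C$.
\end{itemize}
This set is admissible, and membership in it depends only on $[z,n]$. It differs from $\{\gamma:P_s(\gamma)\in\G_{\gamma(n)}\}$ only on paths with an undecided tail. Among all tails ending at $y$, let $e(y)$ be the proportion that are undecided, and let $e_\C(y)$ be the proportion that are undecided and lie in $\C$. Then
\begin{equation}\label{change}
|\U(\C)\cap\Omega(x,y)|-\nu(\G_y;x,y)=Z(x,y)\,\bigl(e_\C(y)-\rho(x)e(y)\bigr).
\end{equation}

\begin{lem}\label{third} For $0\leq\lambda\leq1/3$ there is a random selection $\C$ such that $\lambda e(y)\leq\mathbb E\,e_\C(y)\leq2\lambda e(y)$ for all $y\leq0$.
\end{lem}
\begin{proof} An undecided tail $\delta$ with $\delta(n)\leq0$ is positive somewhere, so it has a first zero $u(\delta)>z$. Let $\delta^*$ be obtained by reflecting $\delta$ on $[z,u(\delta)]$. Let $D$ be the set of such tails $\delta$ that begin with a down-step and for which $\delta^*$ is accepted.

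Any two tails $\delta,\varepsilon\in D$ have intersecting patterns. Indeed, assume that $u(\delta)\leq u(\varepsilon)$. The patterns of $\delta^*$ and $\varepsilon$ have a common element. It is larger than $u(\varepsilon)$, so it also lies in $P(\delta)$. Thus
$$\E=\{\delta:\ P(\delta)\supseteq P(\varepsilon)\text{ and }\delta(n)\geq\varepsilon(n)\text{ for some }\varepsilon\in D\}$$
is an admissible set of tails. With probability $2\lambda$, take the selection induced by the tails beginning with an up-step. With probability $\lambda$, take the one induced by $\E$. Otherwise select no undecided tail.

Fix $y\leq0$. The undecided tails $\delta$ ending at $y$ are of three kinds.

\noindent{\bf (a).} The tail $\delta^*$ is also undecided. Exactly one of $\delta,\delta^*$ begins with an up-step, so the average of their probabilities of being selected lies between $\lambda$ and $2\lambda$.

\noindent{\bf (b).} The tail $\delta^*$ is not undecided, and $\delta$ begins with a down-step. Since $\delta^*\geq\delta$, we have $\delta\in D$. So $\delta$ is selected with probability $\lambda$.

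\noindent{\bf (c).} The tail $\delta^*$ is not undecided, and $\delta$ begins with an up-step. Since $\delta^*\leq\delta$, we have $P(\delta^*)\notin\G_y^+$. Suppose that $\varepsilon\in D$ witnesses $\delta\in\E$. If $u(\varepsilon)\leq u(\delta)$, then $P(\varepsilon^*)\subseteq P(\delta)$ and $\delta$ is accepted. If $u(\varepsilon)>u(\delta)$, then $P(\varepsilon)\subseteq P(\delta^*)$ and $P(\delta^*)\in\G_y^+$. Both are impossible. So $\delta\notin\E$, and $\delta$ is selected with probability $2\lambda$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}}

Let $\K=\{A\subseteq[n]:|A|>N/2\}$. In the sums below, $k$ ranges over $t\leq k\leq N/2$. Put $y_k=2k-N$. Put $v_k=w_{N-k}$ if $k<N/2$, and $v_k=0$ if $k=N/2$. The map $A\mapsto\gamma_A$ identifies the $k$-sets with $\Omega(-a,y_k)$, and the map $B\mapsto-\gamma_B$ identifies the $(N-k)$-sets with $\Omega(a,y_k)$. In particular,
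\begin{equation}\label{value}
w(\F_{r,i})-w(\K)=\sum_{k\geq i}\bigl(w_k\nu_r(-a,y_k)-v_k\nu_r(a,y_k)\bigr).
\end{equation}
Let $M$ be the maximum of $0$ and of these numbers over $t+r\leq i\leq N/2$.

Let $\F$ be $t$-intersecting; we may assume that it is shifted. The up-set generated by its paths is admissible, so it contains no $-\gamma_B$ with $B\in\F$. Lemma \ref{resample} with $z=0$ therefore gives a chain on $T_t$ for which
$$w(\F)-w(\K)\leq W:=\sum_k\bigl(w_k\nu(\G_{y_k};-a,y_k)-v_k\nu(\G_{y_k};a,y_k)\bigr).$$
We prove that $W\leq M$ for every chain on $T_s$, where $s=t+2r$, by downward induction on $r$.

Suppose first that $r\geq t-1$. If all $\G_y$ are empty, then $W=0$. Otherwise Lemma \ref{helly}, applied to $\bigcup_y\G_y$, gives $r'\geq r$ with $W\leq\sum_kw_k\nu_{r'}(-a,y_k)$. Only terms with $k\geq t+r'\geq 2t-1$ contribute, and for these $v_k=0$ by the hypothesis. So $W\leq M$ by (\ref{value}).

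Now let $r\leq t-2$, and suppose that every member of every $\G_y$ contains $s$. Put $\xi_k=\nu(\G_{y_k};-a,y_k)/\nu_r(-a,y_k)$ for $k\geq t+r$. By (\ref{ratio}), the numbers $\xi_k\in[0,1]$ are non-decreasing in $k$, and
$$W\leq\sum_{k\geq t+r}\xi_k\bigl(w_k\nu_r(-a,y_k)-v_k\nu_r(a,y_k)\bigr).$$
The right side is a convex combination of $0$ and the numbers (\ref{value}), so $W\leq M$.

In the remaining case $s+2\leq n$ and no $\G_y$ contains $\{s\}$. We have
$$\lambda:=\rho(-a)=\frac{r+1}{t+2r+1}\leq\frac13,\qquad \rho(a)=1-\lambda\geq2\lambda.$$
Take $\C$ from Lemma \ref{third}. By (\ref{change}), passing to $\U(\C)$ does not, in expectation, decrease any count in $\Omega(-a,y_k)$ or increase any count in $\Omega(a,y_k)$. Lemma \ref{resample} then gives a chain on $T_{s+2}$ whose value is at least $W$. This completes the induction.

Thus the maximum of $w$ is attained by $\K$ or by some $\F_{r,i}$. The Katona family contains $\K$. If $r<i-t$, then (\ref{list}) is equivalent to $\rho(-a)>p(y_i)$. When it fails, (\ref{step}) shows that $\F_{r+1,i}$ is at least as large as $\F_{r,i}$ on every level. If $r=i-t$ and (\ref{list}) fails, then $i=N/2$ and $\F_{r,i}$ is the Katona family. Hence each of these profiles is dominated by the profile of a member of $\mathcal L(n,t)$. \qed

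\medskip
\noindent{\bf Proof of Corollary \ref{poly}}

Theorem \ref{main1} now covers all non-negative weights, and deleting a level keeps a family $t$-intersecting. So every extreme point is obtained from the profile of a member of $\mathcal L(n,t)$ by replacing some coordinates by zero. It remains to find, for each member, non-negative weights for which it is the unique best member of $\mathcal L(n,t)$. A small perturbation makes these weights positive, and then its profile is extreme and essential.

For the Katona family, put weight $1$ on the levels above $N/2$. For $\F_{r,i}$ we have $i<N/2$. Very large weights on the levels above $N-i$ exclude all $\F_{r',i'}$ with $i'<i$. To each remaining member $\F$ assign the point
$$\left(|\F^{(i)}|,\ \binom{n}{N-i}-|\F^{(N-i)}|\right).$$
For $\F_{r',i}$ this is $Q_{r'}=(\nu_{r'}(-a,y_i),\nu_{r'}(a,y_i))$, and for the other members it is $(0,0)=Q_{i-t+1}$. The values $r'\leq i-t$ satisfying (\ref{list}) form an interval ending at $i-t$. For these, (\ref{step}) shows that $Q_{r'}-Q_{r'+1}$ has positive coordinates and slope
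$$1+\frac{1-2\rho(-a)}{\rho(-a)-p(y_i)}.$$
As $r'$ grows, $\rho(-a)<1/2$ increases and $p(y_i)$ decreases, so the slopes strictly decrease. Hence suitable positive weights on the levels $i$ and $N-i$ single out $Q_r$. \qed

\section{Proof of Theorem \ref{main2}}

Keep $a=t-1$, and put
$$b=n-2k+t-1,\qquad d=q-1,\qquad f=n-k-l+q-1,\qquad J=k-t+1.$$
Then $n=a+b+2J$, and the hypotheses say that $0\leq d\leq a$ and $0\leq f\leq b$. For a set $\U$ of paths and $\beta\geq0$, let
$$X(\U)=|\U\cap\Omega(-a,-b)|,\quad Y(\U)=|\U\cap\Omega(2d-a,2f-b)|,\quad W=X-\beta Y.$$
We use the same notation for a family of patterns, meaning the set of paths with these patterns. For the set of paths that are positive at time $t+2r$, we write $X_r,Y_r,W_r$. We shall prove that every admissible $\U$ satisfies
\begin{equation}\label{goal}
W(\U)\leq\max\{0,W_0,\dots,W_{J-1}\}.
\end{equation}

This implies the theorem. Indeed, shift $\A$ and $\B$, and let $\U$ be the up-set generated by the paths of $\A$. The map $B\mapsto 2d-a-S_B$ identifies the $l$-sets with $\Omega(2d-a,2f-b)$. By (\ref{walk}), it sends no member of $\B$ into $\U$. So $|\A|\leq X(\U)$ and $|\B|\leq\binom nl-Y(\U)$. Since $X_r=|\F_r^{(k)}|$ and $Y_r=\binom nl-|\B_r|$, it suffices to take $\beta=1/c$.

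If $db<fa$, then $b\geq1$, and reversing time turns (\ref{goal}) into the same statement with $(a,d)$ and $(b,f)$ interchanged. We may therefore assume that
\begin{equation}\label{wlog}
db\geq fa.
\end{equation}
For $1\leq i\leq J$, put $j=J-i$ and $z=a+2i$. When $z<n$, formula (\ref{step}) becomes
\begin{equation}\label{delta}
\Delta_i:=W_{i-1}-W_i=Z(\rho-p)-\beta Z'(\rho'-p'),
\end{equation}
where
$$\rho=\frac iz,\qquad \rho'=\frac{i+d}{z},\qquad p=\frac{j}{n-z},\qquad p'=\frac{j+f}{n-z},$$
$$Z=\binom zi\binom{n-z}{j},\qquad Z'=\binom{z}{i+d}\binom{n-z}{j+f}.$$
We also put
$$L_i=z(n-z)(\rho-p)=ib-ja,$$
$$L_i'=z(n-z)(\rho'-p')=L_i+(db-fa)+2(jd-if).$$
Both are affine in $i$. The slope of $L_i$ is $a+b$, and the slope $(a-2d)+(b-2f)$ of $L'_i$ has absolute value at most $a+b$.

\begin{lem}\label{shape} Let $1\leq i<J$. If $L_i>0$ and $W_{i-1}>W_i\geq0$, then $W_r\leq W_i$ for $i\leq r<J$.
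\end{lem}
\begin{proof} Since $L_i>0$, we have $b\geq1$. So $W_J$ is defined, and $W_J\leq0$ because $X_J=0$. Suppose that the lemma fails, and let $r$ be the first index at which $\max\{W_i,\dots,W_J\}$ is attained. Then $i<r<J$ and
\begin{equation}\label{peak}
W_r>\max\{0,W_{r-1}\},\qquad W_{r+1}\leq W_r.
\end{equation}

Assume first that $rf\geq(J-r)d$, and use the notation of (\ref{delta}) at the index $r$. Then $\xi=p/\rho<1$ and $p'\geq\xi\rho'$. Let $V$ be the value of $W$ on the paths with $\gamma(z)>0$, and let $u=Z\rho-\beta Z'\rho'$. We have $W_{r-1}=V+u$ and $W_r\leq V+\xi u$. By Lemma \ref{holley}, there are $0\leq\theta\leq\theta'\leq1$ with
$$V=\theta X_{r-1}-\beta\theta'Y_{r-1},\qquad u=(1-\theta)X_{r-1}-\beta(1-\theta')Y_{r-1}.$$
If $u\geq0$, then $W_r\leq W_{r-1}$. If $u<0$, then $X_{r-1}<\beta Y_{r-1}$, so $V\leq0$ and $W_r\leq0$. Both contradict (\ref{peak}).

Hence $rf<(J-r)d$. By (\ref{wlog}), $L_h'\geq L_h>0$ for $i\leq h\leq r$. Comparing the slopes, we obtain
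$$\frac{L'_{h-1}L'_{h+1}}{(L'_h)^2}\geq\frac{L_{h-1}L_{h+1}}{L_h^2}\qquad(i<h\leq r).$$
So $L_h'/L_h$ is positive and log-convex on $[i,r+1]$. At the index $h$, the quotient
$$\frac{Z'}{Z}=\prod_{m=1}^d\left(1+\frac{a-d}{h+m}\right)\prod_{m=1}^f\left(1+\frac{b-f}{J-h+m}\right)$$
is also log-convex in $h$. Thus $R_h=Z'L'_h/(ZL_h)$ is log-convex on $[i,r+1]$. The sign of $\Delta_h$ is that of $1-\beta R_h$, so $\beta R_i<1<\beta R_r$. Log-convexity gives $R_{r+1}\geq R_r$, whence $\Delta_{r+1}<0$. This contradicts (\ref{peak}).
\end{proof}

For the next lemma let $1\leq i<J$, $z=a+2i$ and $s=z-1$. Let $\G\subseteq2^{T_s}$ be an intersecting up-set with $\{s\}\notin\G$, regarded as a constant chain. Write $e=e(-b)$ and $e'=e(2f-b)$, and define $e_\C,e'_\C$ in the same way.

\begin{lem}\label{two} {\bf (i).} There is a random selection with $\mathbb E\,e_\C=pe$ and $\mathbb E\,e'_\C=p'e'$.\\
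{\bf (ii).} If $e'<e$, there is a random selection with $\mathbb E\,e_\C=\rho e$ and $\mathbb E\,e'_\C\leq\rho e'$.
\end{lem}
\begin{proof} (i). Identify a tail with the set of positions of its up-steps. Two tails that are positive at a common time share an up-step. Choose $v\in[z+1,n]$ uniformly, and take the accepted tails together with the undecided tails containing $v$. This family is intersecting and closed under supersets, and it has the required expected proportions.

Shift it. The tails with pattern in $\G^-$ form a shifted family, as do those with pattern in $\G^+$, so the result still lies between these two families. A shifted family closed under supersets is an up-set in the order of paths. Hence the result is a selection, with the same number of tails at each end height.

(ii). Let $m(\delta)$ be the least $\tau$ with $P(\delta)\cap[z,\tau]\in\G^+$, or $\infty$ if there is none. If $m(\delta)$ is finite, then $\delta$ is positive at that time, so $m(\delta)\neq m(-\delta)$. Put
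$$\C_1=\{\delta:m(\delta)<m(-\delta)\}.$$
Raising $\delta$ cannot increase $m(\delta)$ or decrease $m(-\delta)$. If $\delta$ is accepted, then $m(\delta)<\infty=m(-\delta)$. So $\C_1$ is a selection.

Call $\delta$ {\it balanced} if it has a zero later than both $m(\delta)$ and $m(-\delta)$. Balanced tails are undecided. Reflecting a balanced tail up to the first such zero exchanges $m(\delta)$ and $m(-\delta)$ and keeps the end height. Hence $\C_1$ contains exactly half of the balanced tails with any given end height.

The proportion of balanced tails among those ending at $y$ has the form
$$\kappa(y)=\sum_u n_u\binom{n-u}{(n-u+y)/2}\Big/\binom{n-z}{(n-z+y)/2}.$$
Here $u$ is the first zero in question, and $n_u$ counts the possible segments on $[z,u]$, so it does not depend on $y$. Each quotient is even in $y$ and non-increasing in $|y|$. Indeed, for $0\leq y\leq h$, replacing $y$ by $y+2$ multiplies $\binom{h}{(h+y)/2}$ by $(h-y)/(h+y+2)$, which increases with $h$. Since $|2f-b|\leq b$, we get $\kappa':=\kappa(2f-b)\geq\kappa:=\kappa(-b)$.

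An undecided tail outside $\C_1$ has $m(-\delta)<m(\delta)<\infty$. If it ends at $-b\leq0$, then it is balanced. Therefore
$$e_{\C_1}=e-\kappa/2,\qquad e'_{\C_1}\leq e'-\kappa'/2.$$
Use $\C_1$ with probability $\rho e/(e-\kappa/2)\leq2\rho<1$, and otherwise select no undecided tail. Since $e\kappa'\geq e'\kappa$, this selection satisfies (ii).
\end{proof}

We now show, by downward induction on $0\leq i\leq J-1$, that for every $\beta\geq0$ and every intersecting up-set $\G\subseteq2^{T_{t+2i}}$,
\begin{equation}\label{ind}
W(\G)\leq M_i:=\max\{0,W_i,\dots,W_{J-1}\}.
\end{equation}
By Lemma \ref{resample}, the case $i=0$ gives (\ref{goal}).

If $\{t+2i\}\in\G$, then all members of $\G$ contain $t+2i$, and (\ref{ratio}) gives $W(\G)\leq\max\{0,W_i\}$. If $i=J-1$ and $\{t+2i\}\notin\G$, then $X(\G)=0$. This proves the first case of the induction.

Assume (\ref{ind}) for some $i\geq1$. Let $z=a+2i$ and $s=z-1$, and let $\G\subseteq2^{T_s}$ be an intersecting up-set. We may suppose that $\{s\}\notin\G$. By Lemma \ref{resample} and the induction hypothesis, $W(\U(\C))\leq M_i$ for every selection $\C$ and every $\beta\geq0$. By (\ref{change}),
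\begin{equation}\label{cost}
W(\G)=W(\U(\C))+Z(\rho e-e_\C)-\beta Z'(\rho'e'-e'_\C).
\end{equation}
There are three cases.

\noindent{\bf (a).} $\rho\leq p$.

Then $ib\leq ja$, so (\ref{wlog}) gives $if\leq jd$, that is, $\rho p'/p\leq\rho'$. Use the selection of Lemma \ref{two}(i) with probability $\rho/p$, and otherwise select no undecided tail. Taking expectations in (\ref{cost}) gives $W(\G)\leq M_i$.

\noindent{\bf (b).} $e'<e$.

Since $\rho\leq\rho'$, Lemma \ref{two}(ii) and (\ref{cost}) give $W(\G)\leq M_i$.

\noindent{\bf (c).} $\rho>p$ and $e'\geq e$.

Take $\C$ from Lemma \ref{two}(i). By (\ref{delta}) and (\ref{cost}),
\begin{equation}\label{last}
W(\G)\leq\mathbb E\,W(\U(\C))+e'\Delta_i,
\end{equation}
so we may assume that $\Delta_i>0$. If $W_i\geq0$, then $M_i=W_i$ by Lemma \ref{shape}, and $W(\G)\leq W_i+\Delta_i=W_{i-1}$.

Suppose that $W_i<0$, and put $\beta_0=X_i/Y_i<\beta$. The inequality $\Delta_i>0$ holds for the parameter values $0$ and $\beta$, and hence for $\beta_0$. By Lemma \ref{shape}, $M_i=0$ for the parameter $\beta_0$. So $X(\U(\C))\leq\beta_0Y(\U(\C))$ for every $\C$.

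Next we bound $Y(\U(\C))$ from below. The paths counted by $Y_i$ are those with $\gamma(z)>0$, together with $Z'p'$ paths through $(z,0)$. By Lemma \ref{holley}, applied to the paths with $\gamma(z)=0$ and those with $\gamma(z)>0$, at least a proportion $e'$ of the latter have their pattern in $\G^+$. Also, $\U(\C)$ contains in expectation at least $Z'p'e'$ paths of $\Omega(2d-a,2f-b)$ through $(z,0)$. Thus $\mathbb E\,Y(\U(\C))\geq e'Y_i$, and (\ref{last}) gives
$$W(\G)\leq(\beta_0-\beta)e'Y_i+e'\Delta_i=e'W_{i-1}\leq M_{i-1}.$$
The induction is complete, and Theorem \ref{main2} follows. \qed

\section{An application of Theorem \ref{main2}}

Together, the two theorems describe every projection of the profile polytope onto two coordinates, with no restriction on $n$.

\begin{cor}\label{pair} Let $w_0,\dots,w_n\geq0$, with at most two of them non-zero. Then the maximum of $w(\F)$ over all $t$-intersecting families $\F\subseteq2^{[n]}$ is attained by a member of $\mathcal L(n,t)$.
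\end{cor}
\begin{proof} By the last paragraph of the proof of Theorem \ref{main1}, it is enough to find an optimal family among $\K$ and the $\F_{r,i}$. Levels below $t$ may be ignored. If all weighted levels exceed $N/2$, then $\K$ is optimal. If none does, Theorem \ref{main1} applies.

So let the weighted levels be $k$ and $l$, with $t\leq k\leq N/2<l$. If $k+l>N$, then every $\F_{r,k}$ contains all $l$-sets, and we choose $r$ by Theorem \ref{AK}. If $k+l\leq N$, apply Theorem \ref{main2} to $\F^{(k)}$ and $\F^{(l)}$ with $q=t$ and $c=w_k/w_l$. Its extremal pairs are the $k$th and $l$th levels of $\K$ and of the families $\F_{r,k}$.
\end{proof}

\section{Remark and open problems}

Lemma \ref{resample} holds for all $n$ and $t$. The restriction in Theorem \ref{main1} comes only from the factor $2$ in Lemma \ref{third}, which requires $\rho(a)\geq2\rho(-a)$. Theorem \ref{main1} and Corollary \ref{pair} suggest an answer to the remaining part of Katona's problem.

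\begin{problem} Does the conclusion of Corollary \ref{poly} hold for $n\geq3t$?
\end{problem}

In Theorem \ref{main2}, the assumptions $q\leq t$ and $l-q\geq k-t$ give the log-convexity in Lemma \ref{shape} and the inequality $\kappa'\geq\kappa$ in Lemma \ref{two}.

\begin{problem} Let $n>\max\{2k-t,\,k+l-q\}$ and $q\leq\min\{k,l\}$. Does the bound of Theorem \ref{main2} hold without these two assumptions?
\end{problem}

Unlike Theorem \ref{SFQ}, Theorem \ref{main2} allows $\A$ to be empty. It solves the non-empty problem whenever some pair $(\F_r^{(k)},\B_r)$ attains the bound.

\begin{problem} Under the hypotheses of Theorem \ref{main2}, what is the maximum of $c|\A|+|\B|$ over non-empty families when $c|\F_r^{(k)}|+|\B_r|<\binom nl$ for all $0\leq r\leq k-t$?
\end{problem}

\end{document}
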